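\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PS}{\mathsf{PSPACE}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\fin}{\operatorname{fin}}

\begin{document}

\title[The complexity of finite spaces]{Joins of finite spaces, linear machines, and the complexity of weak homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite topological space is a compressed description of a polyhedron, which may have exponentially many simplices. We show that this compression can simulate any computation in linear space. If a Turing machine computes an integer $m$ in space $n$, then the complex $S^{n+1}\cup_m e^{n+2}$ has a finite model with $O(n)$ points and bounded width, and this model can be written down in polynomial time. It follows that deciding the acyclicity of a finite space over any prime field is $\PS$-complete, even for simply connected spaces of bounded width. We prove that recognizing Cohen--Macaulay posets is $\PS$-complete as well. We also determine, up to a polynomial, the least number of points needed to model a Moore space with group $\Z/m$: it lies between constant multiples of $\sqrt{\kappa(m)}$ and $\kappa(m)$, where $\kappa$ is space-bounded Kolmogorov complexity, and both bounds are attained.
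\end{abstract}
\maketitle

\section{Introduction}

Alexandroff \cite{Alexandroff} identified topologies on a finite set with preorders, and McCord \cite{McCord} proved that every finite polyhedron is weakly homotopy equivalent to a finite space. Two questions have guided much of the subject since then \cite{Barmak}. How can the weak homotopy type be read from the order relation? How few points are needed to model a given space? Some invariants are easy to read. Stong's removal of beat points \cite{Stong} decides contractibility in polynomial time, and the Euler characteristic is a value of the M\"obius function. For homology, the obvious algorithm lists all chains and takes exponential time. To our knowledge, neither a polynomial algorithm nor a hardness theorem was known.

We approach both questions through the join of finite spaces, one of the two products of the algebra introduced by Foissy, Malvenuto and Patras \cite{FMP}. Under the join, numbers of points add while homology groups are tensored. The same holds for continuous maps. A bounded number of mapping cylinders of joins can therefore realize, with $O(n)$ points, the transition matrix of a machine with $2^n$ configurations.

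Our main result (Theorem~\ref{main}) states that any integer $m$ computable in space $n$ is the degree of the attaching map of a two-cell complex having a finite model with $O(n)$ points and bounded width. The model is built without running the computation. Taking $m\in\{0,1\}$, we find that the homology of finite spaces is $\PS$-complete (Theorem~\ref{homology}). A second construction gives the same conclusion for the Cohen--Macaulay property (Theorem~\ref{CM}). Taking $m$ large, we determine the size of the smallest finite models of Moore spaces up to a polynomial for every $m$, and up to a constant factor for almost every $m$ (Theorems~\ref{kappa} and~\ref{sizes}). For instance, $O(n)$ points suffice for the group $\Z/(2^{2^n}+1)$, and this is optimal.

The closest earlier work on complexity concerns clique complexes of arbitrary graphs. Adamaszek and Stacho \cite{AS} proved that their homology is $\mathsf{NP}$-hard. Crichigno and Kohler \cite{CK} proved that it is $\mathsf{QMA}_1$-hard, encoding tensor powers by joins, an idea that we also use. Rudolph \cite{Rudolph} then obtained $\PS$-completeness in characteristic zero. Order complexes are the clique complexes of comparability graphs, a class so special that the Euler characteristic becomes easy. Theorem~\ref{homology} thus strengthens these results, and it holds in every characteristic. Our gluings are instances of Thomason's description of homotopy colimits \cite{Thomason}, and encoding a machine by local relations on words goes back to Post \cite{Post}.

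Minimal finite models are known for spheres and graphs \cite{BM}, and for the projective plane, the torus and the Klein bottle \cite{CO}. Newman \cite{Newman} found the order of magnitude of the number of vertices needed to produce given torsion in a simplicial complex of fixed dimension. The face poset of such a complex needs at least a constant times $\log m$ points to carry $\Z/m$. We show that $O(\sqrt{\log m})$ points always suffice in dimensions at least three.

Section~2 recalls the homotopy theory that we need. Section~3 realizes circuits of local linear maps by finite spaces, and Section~4 applies this to Turing machines. Section~5 is devoted to complexity and Section~6 to minimal models.

All finite spaces are $T_0$ and are identified with posets. As inputs of algorithms, they are given by their order relation. Homology is reduced, with integer coefficients unless a field is specified. We write $\Z[S]$ for the free abelian group on a set $S$.

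\section{Finite spaces and their homology}

\subsection{Notation and definitions}

The order complex $\K(X)$ of a finite space $X$ is the simplicial complex of its nonempty chains. It is weakly equivalent to $X$, naturally in $X$ \cite{McCord}. Continuous maps are order-preserving maps, and two maps $f\leq g$ are homotopic. A \emph{finite model} of a space is a finite space weakly equivalent to it. The \emph{dimension} of $X$ is that of $\K(X)$, and its \emph{width} is the largest size of an antichain.

The \emph{join} $X\succ Y$ is the disjoint union of $X$ and $Y$, with every point of $X$ below every point of $Y$. Its width is the larger of the two widths. Concatenation of chains identifies its augmented chain complex with the tensor product of those of $X$ and $Y$, shifted by one. Hence, if the homologies of $X$ and $Y$ are free and concentrated in degrees $i$ and $j$, then that of $X\succ Y$ is concentrated in degree $i+j+1$, and
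\begin{equation}\label{kunneth}
H_{i+j+1}(X\succ Y)=H_i(X)\otimes H_j(Y),
\end{equation}
naturally in $X$ and $Y$. The join of two nonempty spaces is connected, and it is simply connected if one of them is connected.

For a finite set $S$, let $S_+$ be the discrete space $S\sqcup\{*\}$. We identify $H_0(S_+)$ with $\Z[S]$ through the basis $(s-*)_{s\in S}$. By \eqref{kunneth}, the homology of the join of $\ell$ copies of $S_+$ is the group $\Z[S^\ell]$ of words of length $\ell$, placed in degree $\ell-1$.

A \emph{graph} is a connected finite space of dimension one. A \emph{crown} is a graph whose order complex is a circle. A map between graphs is \emph{graded} if it sends minimal points to minimal points and maximal points to maximal points. Every class in $H_1$ of a graph is represented by a closed edge path, hence by a graded map from a crown.

\begin{lemma}\label{block}
Let $W$ be a graph with $H_1(W)\neq0$, and let $t$ be an endomorphism of $H_1(W)$. There are a graph $\Theta$ and graded maps $g,h:\Theta\to W$ such that, on $H_1$, the map $g_*$ is an isomorphism and $h_*=tg_*$.
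\end{lemma}

\begin{proof}
Let $\gamma_1,\ldots,\gamma_b$ be a basis of $H_1(W)$. Represent the $\gamma_j$ and the $t\gamma_j$ by closed edge paths starting at one minimal point. By going back and forth along an edge, give all these paths the same length, at least four. Take for $\Theta$ a wedge of $b$ crowns of that length, joined at a minimal point. The two families of paths define $g$ and $h$.
\end{proof}

\subsection{Cylinders and cells}

Let $f:Y\to Z$ be continuous. To \emph{place $Y$ over $Z$ along $f$} is to order $Z\sqcup Y$ by keeping the two given orders and declaring that $z<y$ when $z\leq f(y)$. The map which is the identity on $Z$ and $f$ on $Y$ is order-preserving and is below the identity. So the resulting space, the usual mapping cylinder \cite{Barmak}, deformation retracts onto $Z$.

Suppose that $Y$ is a crown. Add to the cylinder one more point, below all of $Y$ and incomparable with $Z$. This cones off $\K(Y)$, so up to homotopy it attaches a $2$-cell to $\K(Z)$ along $f$. We call this operation \emph{attaching a cell along $f$}.

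\section{Joins and circuits}

\begin{lemma}\label{glue}
Let $k\geq2$, and let $Z,Z_1,\ldots,Z_r$ be simply connected finite spaces with homology concentrated in degree $k$. For each $\nu$, let $g_\nu,h_\nu:Z_\nu\to Z$ be continuous maps that agree at some point $z_\nu$. Let
$$d:\bigoplus_\nu H_k(Z_\nu)\longrightarrow H_k(Z)$$
have components $(g_\nu)_*-(h_\nu)_*$. Then there is a simply connected finite space $X$, made of $Z$, three copies of each $Z_\nu$ and $5r$ more points, such that $H_k(X)\cong\coker d$, $H_{k+1}(X)\cong\ker d$, and all other homology groups vanish.
\end{lemma}

\begin{proof}
Take copies $Z_\nu^0,Z_\nu^1,Z_\nu^2$ of $Z_\nu$. Place $Z_\nu^1$ over $Z$ along $g_\nu$, and $Z_\nu^2$ over $Z$ along $h_\nu$. Place both of them over $Z_\nu^0$ along the identity. Call the result $X'$.

Every chain of $X'$ lies in one of the subspaces
$$X_1=Z\cup\bigcup_\nu(Z_\nu^1\cup Z_\nu^2),\qquad X_2=\bigcup_\nu(Z_\nu^0\cup Z_\nu^1\cup Z_\nu^2).$$
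They deformation retract onto $Z$ and $\bigsqcup Z_\nu^0$, and their intersection is $\bigsqcup(Z_\nu^1\sqcup Z_\nu^2)$. The Mayer--Vietoris map in degree $k$ is
$$(a_\nu,b_\nu)_\nu\longmapsto\Big(\sum_\nu (g_\nu)_*a_\nu+(h_\nu)_*b_\nu,\ (a_\nu+b_\nu)_\nu\Big).$$
Its kernel and cokernel are those of $d$. So $X'$ has the required homology in degrees at least two.

By van Kampen's theorem, $\pi_1(X')$ is free of rank $r$, with one generator for each crown $\{g_\nu(z_\nu),z_\nu^1,z_\nu^0,z_\nu^2\}$. Attach a cell along each of these crowns, which takes five points. The resulting space $X$ is simply connected. The crowns form a basis of $H_1(X')$, so homology in degrees at least two is unchanged.
\end{proof}

Call two endomorphisms of free abelian groups \emph{equivalent} if their kernels are isomorphic and their cokernels are isomorphic.

\begin{lemma}\label{return}
Let $T=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be an endomorphism of a free abelian group $S\oplus S'$, with $D$ nilpotent. Then $I-T$ is equivalent to $I-T^\sharp$, where $T^\sharp=A+\sum_{j\geq0}BD^jC$ is the first return map to $S$.
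\end{lemma}

\begin{proof}
The block $I-D$ is invertible over $\Z$. Row and column operations therefore turn $I-T$ into $(I-T^\sharp)\oplus(I-D)$.
\end{proof}

\begin{defi}
Let $\Lambda$ be a nonempty finite alphabet. Cut $\{1,\ldots,\ell\}$ into intervals of size one or two. Choose an endomorphism of $\Z[\Lambda^2]$, called a \emph{gate}, on each interval of size two, and the identity on the other intervals. The tensor product of these maps is an endomorphism of $\Z[\Lambda^\ell]$, called a \emph{layer}.
\end{defi}

\begin{theo}\label{circuit}
Fix $\Lambda$, an integer $r\geq 2$ and a finite set of gates. Let $\ell\geq2$, and let $\Phi=B_{r-1}\cdots B_0$ be a product of $r$ layers on $\Z[\Lambda^\ell]$ using these gates. From the list of gates one can construct, in time polynomial in $\ell$, a simply connected finite space $X$ with
$$H_\ell(X)\cong\coker(I-\Phi),\qquad H_{\ell+1}(X)\cong\ker(I-\Phi),$$
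and no other homology. It has $O(\ell)$ points, width $O(1)$ and dimension at most $\ell+1$.
\end{theo}

\begin{proof}
Let $Z=(\Z/r)_+\succ\Lambda_+\succ\cdots\succ\Lambda_+$, with $\ell$ factors $\Lambda_+$. Its homology is $\Z[\Z/r\times\Lambda^\ell]$, in degree $\ell$. For each gate $t$, fix $\Theta,g,h$ as in Lemma~\ref{block}, with $W=\Lambda_+\succ\Lambda_+$.

For $\nu\in\Z/r$, let $Z_\nu$ be the join of $\{1\}_+$ and of one factor for each interval of the layer $B_\nu$, taken in order. This factor is $\Lambda_+$ for an interval of size one, and the graph $\Theta$ of the gate otherwise. Define $g_\nu,h_\nu:Z_\nu\to Z$ as joins of maps. On the first factor both fix $*$, and they send $1$ to $\nu$ and to $\nu+1$ respectively. On a factor $\Lambda_+$ both are the identity. On a factor $\Theta$ they are $g$ and $h$.

The spaces $Z$ and $Z_\nu$ are simply connected. By \eqref{kunneth}, the maps $(g_\nu)_*$ identify $\bigoplus H_\ell(Z_\nu)$ with $H_\ell(Z)$. Under this identification, the map $d$ of Lemma~\ref{glue} is $I-\widetilde\Phi$, where $\widetilde\Phi(\nu,w)=(\nu+1,B_\nu w)$. The first return map of $\widetilde\Phi$ to the summand $\nu=0$ is $\Phi$. Lemmas~\ref{glue} and~\ref{return} now give $X$, with $z_\nu$ the point $*$ of the first factor.

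Apart from $5r$ points, $X$ is the union of $3r+1$ joins of $O(\ell)$ spaces taken from a fixed finite list. This gives the bounds on the size, the width and the running time. Each of these joins has $\ell+1$ levels, which $g_\nu$ and $h_\nu$ preserve. So a chain of $X'$ has at most $\ell+2$ points. As $z_\nu$ is minimal, a chain meeting one of the attached cells has at most three points.
\end{proof}

\section{Linear machines}

\subsection{Definition}

Let $\Sigma$ and $Q=P\sqcup P'$ be finite sets. Let $\Sigma^-$ and $\Sigma^+$ be two copies of $\Sigma$, put $\Lambda=\Sigma^-\sqcup Q\sqcup\Sigma^+$, and let $n\geq2$. A \emph{configuration} is a word $uqv$ of length $n+1$, where $u$ is a word on $\Sigma^-$, $q\in Q$, and $v$ is a word on $\Sigma^+$. The \emph{pair at position $i$} of a word consists of its letters number $i$ and $i+1$, for $1\leq i\leq n$.

A pair is \emph{forbidden} at position $i$ if it does not belong to
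$$\Sigma^-\Sigma^-\cup\Sigma^-Q\cup Q\Sigma^+\cup\Sigma^+\Sigma^+,$$
or if $i=1$ and it begins in $\Sigma^+$, or if $i=n$ and it ends in $\Sigma^-$. The configurations are exactly the words of length $n+1$ with no forbidden pair.

A pair is \emph{active} at position $i$ if it belongs to $P\Sigma^+\cup\Sigma^-P'$, or if $i=n$ and it belongs to $\Sigma^-P$, or if $i=1$ and it belongs to $P'\Sigma^+$. Every configuration has exactly one active pair. One should think of $P$ as states looking to the right and of $P'$ as states looking to the left.

\begin{defi}
A \emph{linear machine} of length $n$ assigns to each position $i$ and each pair $w$ active at $i$ an element $\tau_i(w)$ of $\Z[\Sigma^-Q\cup Q\Sigma^+]$. Its \emph{transition} $T$ is the endomorphism of the free abelian group on configurations that replaces the active pair $w$ by $\tau_i(w)$.
\end{defi}

\begin{lemma}\label{six}
For every linear machine there is a product $\Phi$ of six layers, on words of length $n+1$, such that $I-\Phi$ is equivalent to $I-T$. The alphabet and the possible gates depend only on $\Sigma$, $Q$ and a bound on the coefficients of the $\tau_i(w)$.
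\end{lemma}

\begin{proof}
Add to $\Lambda$ a barred copy of $Q$. Pairs containing a barred letter are forbidden and not active. We describe three families of gates, each with one gate for every position. Each family gives two layers, one for the even positions and one for the odd positions.

The first family sends forbidden pairs to $0$ and fixes the other pairs. The second sends an active pair $w$ to $\tau_i(w)$ with its state barred, and fixes the other pairs. The third erases bars. Apply the families in this order. The bars ensure that a configuration is rewritten exactly once. So $\Phi$ equals $T$ on configurations and is zero on all other words.
\end{proof}

\subsection{Simulation of Turing machines}

Let $M$ be a deterministic Turing machine with one work tape, which initially contains the input, and a write-only output. We say that $M$ \emph{computes $m\geq0$ from $x$ in space $n$} if, on input $x$, it stays within the first $n$ cells, prints the binary digits of $m$ starting from the least significant one, and halts. We may assume that the initial state is visited only once, and that the digits $0$ and $1$ are printed by two dedicated states, which are neither initial nor halting.

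\begin{prop}\label{simulate}
Fix $M$. Given $x$ and $n\geq\max(|x|,2)$, one can construct in time polynomial in $n$ a linear machine of length $n$ with the following property. If $M$ computes $m$ from $x$ in space $n$, then $I-T$ is equivalent to multiplication by $m$ on $\Z$. The sets $\Sigma$ and $Q$ depend only on $M$, and all coefficients belong to $\{0,1,2\}$.
\end{prop}

\begin{proof}
Encode instantaneous descriptions of $M$ in the usual way by words $w\in\Gamma^n$, where the letter under the head also records the state. One step of $M$ is given by a local rule $F(w)_i=f(w_{i-1},w_i,w_{i+1})$, with $w_0$ and $w_{n+1}$ blank. Extend $f$ arbitrarily to $\Gamma^3$, so that $F$ is defined on all words. Let $w^0$ be the initial description, and put $w^j=F^j(w^0)$ and $N=|\Gamma|^n$. Define two weights according to the leftmost state recorded in $w$:
$$(\lambda(w),\mu(w))=\begin{cases}
(1,1)&\text{for the initial state},\\
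(2,b)&\text{for the state that prints }b,\\
(0,0)&\text{for a halting state, or if there is no state},\\
(1,0)&\text{otherwise}.
\end{cases}$$

Let $\Sigma=\Gamma\times\Gamma\times\{0,\ldots,|\Gamma|-1\}$. A word of $\Sigma^n$ is a triple $(w,v,c)$, made of a description $w$, a scratch word $v$ and a counter $0\leq c<N$, written with its least significant digit on the left. The machine repeats the following four stages, starting on the left in a state $p_0\in P$.
\begin{enumerate}
\item In states of $P$, it moves to the right end. On the way it copies $w_{i-1}$ to $v_i$, adds $1$ to the counter, and remembers the leftmost state of $M$ that it meets.
\item At the right end, it replaces its state by the linear combination
$$\lambda(w)\cdot\textit{update}+\mu(w)\cdot\textit{reset}$$
of states of $P'$. The first term is omitted if the counter has overflowed.
\item In states of $P'$, it moves to the left end, erasing the scratch word. In update mode, it remembers the old value of $w_{i+1}$ and replaces $w_i$ by $f(v_i,w_i,w_{i+1})$. In reset mode, it writes $w^0_i$ and the digit $0$ in cell $i$.
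\item At the left end, it returns to the state $p_0$.
\end{enumerate}
Only finitely many states are needed, independently of $x$ and $n$. The input enters only through the rules of the reset mode.

Put $e=p_0(w^0,\text{blank},0)$. One round of four stages sends $p_0(w,v,c)$ to
\begin{equation}\label{round}
\lambda(w)\,p_0(F(w),\text{blank},c+1)+\mu(w)\,e,
\end{equation}
where the first term is omitted if $c+1=N$. Consider the directed graph of nonzero transitions between all configurations. Every cycle in it must complete a round, and the first term of \eqref{round} increases the counter. So every cycle passes through $e$, and Lemma~\ref{return} applies with $S=\Z e$. The first return map is multiplication by
$$\sum_{j=0}^{N-1}\lambda(w^0)\cdots\lambda(w^{j-1})\mu(w^j).$$

If $M$ computes $m=\sum b_i2^i$ in space $n$, it halts at a time $j\leq N-1$, since no description is repeated. The initial step contributes $1$ to the sum. The step that prints $b_i$ contributes $2^ib_i$. All other terms vanish. The sum is thus $1+m$, and $I-T$ is equivalent to $-m$.
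\end{proof}

\begin{theo}\label{main}
Fix a Turing machine $M$. Given $x$ and $n\geq\max(|x|,2)$, one can construct in time polynomial in $n$ a simply connected finite space $X$, with $O(n)$ points, width $O(1)$ and dimension at most $n+2$, with the following property. If $M$ computes $m$ from $x$ in space $n$, then $X$ is a finite model of
$$S^{n+1}\cup_m e^{n+2}.$$
The implied constants depend only on $M$.
\end{theo}

\begin{proof}
Apply Proposition~\ref{simulate}, Lemma~\ref{six} and Theorem~\ref{circuit}, with $\ell=n+1$. The space obtained is simply connected, and its homology is that of the complex $\Z\xrightarrow{m}\Z$ placed in degrees $n+2$ and $n+1$. These properties characterize the weak homotopy type of $S^{n+1}\cup_me^{n+2}$; see \cite[Prop.~4C.1]{Hatcher}.
\end{proof}

\section{The complexity of weak homotopy types}

In this section, $\F$ is a fixed prime field, that is, $\Q$ or $\Z/p$. We use the following classical facts about matrices and integers of total bit size $s$. Ranks over $\F$, integer determinants, iterated products and integer quotients can be computed in work space $O(\log^2s)$ \cite{Borodin,Cook,Mulmuley,HAB}. A bounded number of such computations can be composed within the same bound, by recomputing intermediate bits when they are needed.

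The boundary matrices of a space with $N$ points have at most $2^N$ rows and columns, and each entry is computable in polynomial time. So the Betti numbers of a finite space over $\F$ are computable in polynomial space.

\subsection{Homology}

\begin{theo}\label{homology}
Deciding whether a finite space is acyclic over $\F$ is $\PS$-complete. More precisely, there is a constant $C$ such that it is $\PS$-hard to distinguish finite models of a point from finite models of $S^d\vee S^{d+1}$, among simply connected finite spaces of width at most $C$. Here $d\geq3$ is part of the input.
\end{theo}

\begin{proof}
Membership in $\PS$ was just observed. The truth of quantified Boolean formulas is $\PS$-complete \cite{SM} and decidable in linear space. Let $M$ decide it, printing $1$ for a true formula and $0$ for a false one. The space of Theorem~\ref{main} is a model of a point in the first case, and of $S^{n+1}\vee S^{n+2}$ in the second.
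\end{proof}

{\bf Remarks.}
\begin{enumerate}
\item For simply connected finite spaces of bounded width, it follows that deciding acyclicity over $\Z$, deciding weak contractibility, and computing the size of a minimal finite model are all $\PS$-hard. We do not know whether acyclicity over $\Z$ belongs to $\PS$.
\item Consider any reduction method whose steps preserve homology, can be checked in polynomial time, and add or remove one point. Unless $\mathsf{NP}=\PS$, it cannot reduce every weakly contractible space to a point in polynomially many steps.
\item A space of bounded width has polynomially many open sets. Each coefficient of the quasi-symmetric functions $\phi_q(X)$ of \cite{FMP} is a weighted count of chains of open sets, so it is then computable in polynomial time. Homology behaves very differently from these invariants.
\end{enumerate}

\subsection{Cohen--Macaulay posets}

Let $X$ be graded, meaning that all its maximal chains have the same length. Let $\widehat X$ be $X$ with a minimum $\hat0$ and a maximum $\hat1$ added. Call a graded poset \emph{spherical} if its homology vanishes below its dimension. Then $X$ is \emph{Cohen--Macaulay} over $\F$ if all open intervals of $\widehat X$ are spherical over $\F$; see \cite{Wachs}. The spaces of Theorem~\ref{circuit} were not designed with their intervals in mind, so we need another construction.

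\begin{prop}\label{local}
Let $\ell\geq2$, and let $\mathcal R_1,\ldots,\mathcal R_{\ell-1}$ be finite subsets of $\Z[\Lambda^2]$. Let $A$ be the quotient of $\Z[\Lambda^\ell]$ by the elements $u\rho v$, with $u\in\Lambda^{i-1}$, $\rho\in\mathcal R_i$ and $v\in\Lambda^{\ell-i-1}$. There is a graded poset $X$ of dimension $\ell$ such that:
\begin{enumerate}
\item $H_{\ell-1}(X)\cong A$, and $H_j(X)=0$ for $j<\ell-1$;
\item all open intervals of $\widehat X$ other than $X$ are spherical over $\Z$.
\end{enumerate}
If $\Lambda$ is fixed and the $\mathcal R_i$ are subsets of a fixed finite set, then $X$ has $O(1)$ points of each rank and is constructible in time polynomial in $\ell$.
\end{prop}

\begin{proof}
Let $V$ be the join of $\ell$ copies of $\Lambda_+$, and let $B=V\times\{0<1\}$. Write $L_i$ and $R_i$ for the $i$-th factor of $V\times\{0\}$ and of $V\times\{1\}$. Give them ranks $i$ and $i+1$. The homology of $B$ is $\Z[\Lambda^\ell]$, in degree $\ell-1$.

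For $\rho\in\mathcal R_i$, put $W=L_i\succ L_{i+1}$ and choose a graded map $f:O\to W$ from a crown representing $\rho$. Attach a cell to $W$ along $f$. This gives a space $G=W\cup O\cup\{c\}$, where $c$ is the cone point. Add the points of $O\cup\{c\}$ to $B$, with their relations in $G$. Put them above $L_h$ for all $h<i$ and below $R_j$ for all $j>i+1$, and add no other relation. Doing this for all $i$ and $\rho$ defines a poset $X$. It is graded: $c$ has rank $i$, and the points of $O$ have ranks $i+1$ and $i+2$.

Every chain that contains one of the points added for $\rho$ lies in
$$L_1\succ\cdots\succ L_{i-1}\succ G\succ R_{i+2}\succ\cdots\succ R_\ell.$$
So the chain complex of the pair $(X,B)$ is a direct sum over $(i,\rho)$. The summand of $(i,\rho)$ is the tensor product of the complex of $(G,W)$ with those of the discrete factors. Its homology is concentrated in degree $\ell$, with a basis indexed by the pairs $(u,v)$. The connecting map sends these basis elements to $\pm u\rho v$. This proves (1).

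Now let $(x,y)\neq(\hat0,\hat1)$ be an open interval. Suppose first that $x$ or $y$ is a point added for some $\rho$. Then $(x,y)$ is a join of discrete spaces and of an open interval of $\widehat G$ other than $G$. The latter is empty, discrete, equal to $O$, or equal to $G_{<o}$ for a maximal point $o$ of $O$. The space $G_{<o}$ is a connected graph: $f(o)$ is adjacent to all of $L_i$, and each of the two points of $O$ below $o$ is adjacent to $c$ and to a point of $L_i$. In all cases $(x,y)$ is spherical.

Suppose next that $x,y\in\widehat B$. We first check that $(x,y)\cap B$ is spherical. If $x=\hat0$ and $y=(b,1)$, it deformation retracts onto $V_{\leq b}\times\{0\}$, so it is contractible. The case $x=(a,0)$, $y=\hat1$ is dual. If $x=(a,0)$ and $y=(b,1)$ with $a<b$, it is the cylinder on the interval $(a,b)$ of $V$ with both ends coned off. It is then the suspension of a join of discrete spaces. In the remaining cases it is empty or a join of discrete spaces.

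It is therefore enough to show that the pair $\big((x,y),(x,y)\cap B\big)$ has homology only in the top degree. Its chain complex is again a direct sum over $(i,\rho)$. A summand is nonzero only if $y$ is above all of $G$. It is then the tensor product of the complex of $(G_{>x},W_{>x})$ with those of discrete spaces. There are three cases.
\begin{itemize}
\item If $x$ is below all of $G$, the pair is $(G,W)$, whose homology lies in degree two.
\item If $x\in L_i$, then $G_{>x}$ has dimension one and each of its components meets $W_{>x}=L_{i+1}$. The relative homology lies in degree one.
\item If $x\in L_{i+1}$, then $G_{>x}$ is discrete and $W_{>x}$ is empty. The relative homology lies in degree zero.
\end{itemize}
In each case this is the top degree, which proves (2). The last assertion is clear from the construction.
\end{proof}

\begin{theo}\label{CM}
Deciding whether a finite poset is Cohen--Macaulay over $\F$ is $\PS$-complete, even for graded posets with a bounded number of points of each rank.
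\end{theo}

\begin{proof}
There are polynomially many intervals to test, so the problem is in $\PS$. For hardness, take the linear machine of Proposition~\ref{simulate} for the machine $M$ used in Theorem~\ref{homology}, and put $\ell=n+1$. Let $\mathcal R_i$ consist of the pairs forbidden at $i$ and of the elements $w-\tau_i(w)$, for $w$ active at $i$.

The forbidden pairs kill all words that are not configurations. In a relation $u(w-\tau_i(w))v$, either all the words involved are configurations or none is. Hence $A=\coker(I-T)\cong\Z/m$, where $m\in\{0,1\}$ is the truth value of the formula. By Proposition~\ref{local} and universal coefficients, $X$ is Cohen--Macaulay over $\F$ if and only if $A\otimes\F=0$, that is, if and only if $m=1$.
\end{proof}

\begin{cor}
For incidence algebras over $\F$, the following problems are $\PS$-complete: deciding whether the algebra of a graded poset is Koszul, and deciding whether the global dimension of the algebra of a poset is at most a given integer.
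\end{cor}

\begin{proof}
The group $\mathrm{Ext}^j$ between the simple modules at $x<y$ is the reduced cohomology of the interval $(x,y)$ in degree $j-2$ \cite{Cibils,IZ}. The algebra of a graded poset is Koszul if and only if all its open intervals are spherical over $\F$ \cite{Polo,Woodcock}. So both problems are in $\PS$, and the first is hard by Theorem~\ref{CM}, applied to $\widehat X$.

For the second, take the space $X$ used in Theorem~\ref{homology}. It has dimension at most $n+2$, so the other open intervals of $\widehat X$ have dimension at most $n+1$. The global dimension of the algebra of $\widehat X$ is thus at most $n+3$ if and only if $H_{n+2}(X;\F)=0$, that is, if and only if $m=1$.
\end{proof}

\section{Minimal finite models of Moore spaces}

\subsection{Size and descriptive complexity}

For $m\geq2$ and $d\geq2$, let $\fin_d(m)$ be the number of points of a minimal finite model of the Moore space $S^d\cup_me^{d+1}$. Put $\fin(m)=\min_{d\geq2}\fin_d(m)$.

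Fix a universal Turing machine $U$ that simulates every other machine with a constant factor overhead in space. Let $\kappa(m)$ be the least $n\geq 2$ such that $U$ computes $m$ in space $n$ from some input of length at most $n$. This is a form of space-bounded Kolmogorov complexity; compare \cite{ABK}.

\begin{theo}\label{kappa}
There are constants $c,C>0$ such that, for all $m\geq2$,
$$c\sqrt{\kappa(m)}\leq\fin(m)\leq C\kappa(m).$$
The upper bound is achieved by spaces of width at most $C$.
\end{theo}

\begin{proof}
The upper bound is Theorem~\ref{main} for $M=U$.

Conversely, let $X$ be a model with $N$ points, and let $(C_*,\partial)$ be its augmented chain complex. It is exact over $\Q$. Order the basis of each $C_k$ lexicographically. Let $J_k$ be the set of basis elements whose boundary is not a rational combination of the boundaries of the earlier ones. Let $D_k$ be the submatrix of $\partial_k$ with columns in $J_k$ and rows outside $J_{k-1}$. It is square and nonsingular, and Cayley's formula for the determinant of a complex \cite[Appendix~A]{GKZ} gives
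$$\prod_k|\det D_k|^{(-1)^{k-1}}=\prod_k|H_k(X)|^{(-1)^k}=m^{\pm1}.$$
So $m$ is obtained from matrices of size $2^{O(N)}$ by computing ranks, then determinants, then two iterated products, and finally one quotient. By the facts recalled in Section~5, this takes space $O(N^2)$. The order relation of $X$ is described by $N^2$ bits. Hence $\kappa(m)=O(N^2)$.
\end{proof}

{\bf Examples.} A counter with $n$ bits suffices to print the Fermat number $2^{2^n}+1$. Iterated products are computable in logarithmic space \cite{HAB}, so $\kappa\big((2^n)!\big)=O(n)$ as well. Both integers are therefore orders of homology classes in finite spaces with $O(n)$ points and bounded width.

\subsection{The extreme sizes}

\begin{theo}\label{sizes}
There are constants $c,C>0$ such that:
\begin{enumerate}
\item $\fin(m)\geq c\log\log m$ for all $m\geq2$, and $\fin(2^{2^n}+1)\leq Cn$ for all $n\geq1$;
\item $\fin_d(m)\leq C\sqrt{\log m}+2d$ for all $m\geq2$ and $d\geq3$;
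\item for all $y\geq 16$, at most $\sqrt y$ integers $m\geq 2$ satisfy $\fin(m)\leq\sqrt{\log_2y}$.
\end{enumerate}
In particular, for each fixed $d\geq3$, the size $\fin_d(m)$ is of order $\sqrt{\log m}$ for a set of integers $m$ of density one.
\end{theo}

\begin{proof}
(1) The order of the torsion subgroup of $H_k(X)$ divides every nonzero minor of maximal size of $\partial_{k+1}$. If $X$ has $N$ points, this matrix has at most $2^N$ columns, each with at most $N$ nonzero entries, all equal to $\pm1$. Hadamard's inequality gives $m\leq N^{2^{N-1}}$. This proves the first assertion. The second follows from Theorem~\ref{kappa} and the examples above.

(2) Joining with a two-point discrete space is a suspension, so we may take $d=3$. Choose $k=O(\sqrt{\log m})$ such that, with $L=k(k+1)$, we can write $m+1=\sum_{j=0}^{L-2}b_j2^j$ in binary. Define endomorphisms $t_j$ of $\Z^2$, for $j\in\Z/L$, by
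$$t_j(a,a')=(2a,\,a'+b_ja)\quad(0\leq j\leq L-2),\qquad t_{L-1}(a,a')=(a',0).$$
Their product $t_{L-1}\cdots t_0$ sends $(a,a')$ to $(a'+(m+1)a,0)$. So $I-t_{L-1}\cdots t_0$ is injective, with cokernel $\Z/m$. The $t_j$ take at most three values. Let $S_1,\ldots,S_r$, with $r\leq3$, be the corresponding partition of $\Z/L$.

Identify $\Z/L$ with $\Z/k\times\Z/(k+1)$, and put $V=(\Z/k)_+\succ(\Z/(k+1))_+$. Then $H_1(V)$ has a basis $(e_j)_{j\in\Z/L}$. Let $V_\nu$ have the same points as $V$, but keep only the relations that involve a point $*$ and those indexed by $S_\nu$. The relations involving a point $*$ form a spanning tree, so $H_1(V_\nu)$ has the basis $(e_j)_{j\in S_\nu}$. Let $\iota:V_\nu\to V$ be the identity on points. Let $\sigma:V_\nu\to V$ add $1$ in both factors and fix the points $*$. Then $\iota_*e_j=e_j$ and $\sigma_*e_j=e_{j+1}$.

Fix a graph $W$ with $H_1(W)=\Z^2$. Let $\Theta_\nu,g,h$ be given by Lemma~\ref{block} for the common value of the $t_j$ on $S_\nu$. These graphs do not depend on $m$. Apply Lemma~\ref{glue} to
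$$Z=W\succ V,\qquad Z_\nu=\Theta_\nu\succ V_\nu,\qquad g_\nu=g\succ\iota,\qquad h_\nu=h\succ\sigma.$$
The two maps agree at the points $*$ of $V_\nu$. On $H_3$, their difference is the endomorphism
$$v\otimes e_j\longmapsto v\otimes e_j-t_jv\otimes e_{j+1}$$
of $\Z^2\otimes\Z[\Z/L]$. By Lemma~\ref{return}, it is equivalent to $I-t_{L-1}\cdots t_0$. We obtain a model of $S^3\cup_me^4$ with $O(k)$ points.

(3) Every poset has a linear extension, so there are at most $2^{j(j-1)/2}$ isomorphism classes of posets with $j$ points. For $N\geq2$, there are thus at most $2^{N^2/2}$ classes with at most $N$ points. Each accounts for at most one value of $m$. Take $N=\lfloor\sqrt{\log_2y}\rfloor$.
\end{proof}

{\bf Remark.} Both bounds of Theorem~\ref{kappa} are attained, up to constant factors. For Fermat numbers, $\fin(m)$ and $\kappa(m)$ are both of order $\log\log m$. For almost all $m$, counting programs shows that $\kappa(m)$ is of order $\log m$, while $\fin(m)$ is of order $\sqrt{\log m}$.

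\end{document}
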